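\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\data}{\mathit{data}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of higher integrability]{A short proof of gradient higher integrability for singular parabolic double-phase systems}
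\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the gradient higher integrability theorem of Kim and S\"arki\"o for parabolic double-phase systems with $\frac{2n}{n+2}<p\le2$. The reverse H\"older inequality is obtained directly from an energy identity started at a well-chosen time. The proof needs no parabolic Poincar\'e inequality, iteration lemma, Lipschitz truncation or division into phases.
\end{abstract}

\keywords{Parabolic double-phase systems, higher integrability, energy identity}
\subjclass[2020]{35D30, 35K55, 35K65}
\maketitle

\section{Introduction}
We consider parabolic systems modelled on
\[
u_t-\dv(|\na u|^{p-2}\na u+a(z)|\na u|^{q-2}\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F),
\]
where the coefficient $a\ge0$ belongs to $C^{\al,\al/2}$, the space dimension is $n\ge2$, and
\begin{equation}\label{range}
\frac{2n}{n+2}<p\le2,\qquad p<q\le p+\frac{\al\mu}{n+2},\qquad \mu=\frac{p(n+2)-2n}{2}.
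\end{equation}
Kim and S\"arki\"o \cite{KS} proved that in this range the energy density $|\na u|^p+a(z)|\na u|^q$ of a weak solution is locally integrable to a power larger than one. The case $p\ge2$ had been treated by Kim, Kinnunen and Moring \cite{KKM}. Our purpose is to give a short proof of the result of \cite{KS}, stated as Theorem~\ref{main} below, with the full range \eqref{range}, the source term and the same estimate.

These proofs, like ours, follow the scheme of Kinnunen and Lewis \cite{KL}: a stopping time argument produces intrinsic cylinders, and a reverse H\"older inequality is proved on each of them. In \cite{KS} there are two kinds of cylinders, one for each phase. For each kind, a Caccioppoli inequality is combined with parabolic Poincar\'e inequalities and with a supremum estimate obtained by iteration. The Caccioppoli inequality is stated there without proof, with a reference to the Lipschitz truncation of \cite{KKS}. The work closest to ours is that of H\"ast\"o and Ok \cite{HO} on systems with generalized Orlicz growth and no source term. They showed that one family of cylinders suffices, that mollification in space and time can replace the Lipschitz truncation, and that the constants need not depend on $\|u\|_{L^\infty(0,T;L^2(\Om))}$. All three points reappear here and are due to them. Their theorem covers far more growth conditions than ours. Its reverse H\"older inequality is still derived from a Caccioppoli inequality and a Sobolev--Poincar\'e inequality for solutions on intrinsic cylinders.

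Our main simplification is to remove this step. We subtract from $u$ its weighted mean on each time slice, as Giaquinta and Struwe \cite{GS} did for $p=2$. The oscillation of the mean in time then never has to be estimated. Instead of using a cutoff function in time, we start the energy identity at a time when the gradient is no larger than its average, so that the space-time integral of the quadratic term does not appear. A single error term is left. It is linear in $u$, and the flux is bounded in $L^{m'}$, where $m=\max\{2,q\}$. Since $m<p(n+2)/n$, one application of Young's inequality absorbs it, and the coefficient $a$ takes no part in the Sobolev inequality. This is Lemma~\ref{lem:rh}.

The covering argument is shortened as well. We fix a level of $|\na u|$ rather than of the energy density, so that the scaling parameter $\la$ is the same at all points and no inverse function is needed. The resulting level set estimate admits a slowly varying weight. This weight supplies both the extra power of the energy density and the localization. Localizing with the distance to the boundary is familiar from proofs of Gehring's lemma, see for instance \cite{Iw}. Apart from basic measure theory, the only results we quote are the Sobolev--Poincar\'e inequality on a ball and the Lebesgue differentiation theorem.

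The mollification estimate in Lemma~\ref{lem:energy} is a parabolic form of a standard argument for excluding the Lavrentiev phenomenon, see \cite{Zh,ELM} and, for parabolic problems, \cite{HO,KKO}. For systems with $p$-growth, reverse H\"older inequalities are derived from self-improving parabolic Poincar\'e inequalities in \cite{KK}. Other gap bounds, under additional assumptions on the solution, are studied in \cite{KO,SS,KOS}. We do not address those results.

\section{Notation and main result}

\subsection{Notation}
Let $\Om\subset\RR^n$, $n\ge2$, be a bounded domain, let $T>0$ and put $\Om_T=\Om\times(0,T)$. For $z=(x,t)$ and $z_0=(x_0,t_0)$ we write
\[
\dist(z,z_0)=\max\{|x-x_0|,|t-t_0|^{1/2}\}.
\]
The balls of this metric are the cylinders $Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0+\rho^2)$. A center that is omitted is the origin. Barred integrals are averages, and $\chi_E$ is the characteristic function of $E$.

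For $\sig\ge0$ let
\[
H(z,\sig)=\sig^p+a(z)\sig^q\qquad\text{and}\qquad h(z,\sig)=\sig^{p-1}+a(z)\sig^{q-1}.
\]
We often use that
\begin{equation}\label{scaling}
\Bigl(\frac\sig\la\Bigr)^p\le\frac{H(z,\sig)}{H(z,\la)}\le\Bigl(\frac\sig\la\Bigr)^q\qquad\text{for }0<\la\le\sig .
\end{equation}
The only intrinsic cylinders we need are the $(p,q)$-intrinsic ones of \cite{KS},
\[
G^\la_\rho(z_0)=B_{\la^{\frac{p-2}{2}}\rho}(x_0)\times\Bigl(t_0-\frac{\la^p\rho^2}{H(z_0,\la)},\,t_0+\frac{\la^p\rho^2}{H(z_0,\la)}\Bigr),\qquad \la\ge1,
\]
with dilations $\tau G^\la_\rho(z_0)=G^\la_{\tau\rho}(z_0)$. Whatever the value of $a(z_0)$, they satisfy
\begin{equation}\label{volume}
G^\la_\rho(z_0)\subset Q_\rho(z_0)\qquad\text{and}\qquad H(z_0,\la)\,|G^\la_\rho(z_0)|=\la^\mu|Q_\rho|.
\end{equation}
Finally, let
\[
m=\max\{2,q\},\qquad m'=\frac{m}{m-1},\qquad s=\frac{nm}{n+2}.
\]
By \eqref{range} and $\al\le1$ we have $0<\mu\le p$ and $q\le p+\frac p{n+2}$. Hence $m<\frac{p(n+2)}n$, and
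\begin{equation}\label{exponents}
1\le\frac{2n}{n+2}\le s<p\le n,\qquad s^*=\frac{ns}{n-s}\ge2 .
\end{equation}

\subsection{Main result}
We study the system
\begin{equation}\label{system}
u_t-\dv\mA(z,\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)\quad\text{in }\Om_T .
\end{equation}
The Carath\'eodory map $\mA:\Om_T\times\RR^{Nn}\to\RR^{Nn}$, $N\ge1$, satisfies
\[
\mA(z,\xi)\cdot\xi\ge\nu H(z,|\xi|)\qquad\text{and}\qquad|\mA(z,\xi)|\le Lh(z,|\xi|)
\]
for almost every $z$ and all $\xi$, with $0<\nu\le L<\infty$. For the source term $F:\Om_T\to\RR^{Nn}$ we require $H(\cdot,|F|)\in L^1(\Om_T)$. The coefficient $a$ is non-negative and bounded. For some $\al\in(0,1]$ it is $\al$-H\"older continuous in $x$ and $\frac\al2$-H\"older continuous in $t$, with constant $[a]_\al$. Thus
\begin{equation}\label{holder}
|a(z)-a(\zeta)|\le2[a]_\al\dist(z,\zeta)^\al\qquad\text{for }z,\zeta\in\Om_T .
\end{equation}
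Given $u$, we denote the total flux and the total energy density by
\[
V=\mA(z,\na u)-|F|^{p-2}F-a(z)|F|^{q-2}F,\qquad f=H(z,|\na u|)+H(z,|F|).
\]

\begin{definition}
A weak solution to \eqref{system} is a map
\[
u\in C(0,T;L^2(\Om,\RR^N))\cap L^1(0,T;W^{1,1}(\Om,\RR^N))
\]
such that $H(\cdot,|\na u|)\in L^1(\Om_T)$ and $u_t=\dv V$ in the sense of distributions in $\Om_T$.
\end{definition}

From now on $u$ is a weak solution and \eqref{range} is in force. We put
\[
M=\frac1{|Q_1|}\int_{\Om_T}f\,dz\qquad\text{and}\qquad\data=(n,N,p,q,\al,\nu,L,[a]_\al,M).
\]
Unless stated otherwise, $c$ denotes a constant depending only on $\data$. The constants in \cite{KS} may also depend on $\operatorname{diam}(\Om)$ and $\|u\|_{L^\infty(0,T;L^2(\Om))}$.

\begin{theorem}\label{main}
There are $\ep_0=\ep_0(\data)>0$ and $c=c(\data,\|a\|_{L^\infty(\Om_T)})$ such that, whenever $Q_{2r}(z_0)\subset\Om_T$ and $0<\ep<\ep_0$,
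\begin{align*}
\fint_{Q_r(z_0)}H(z,|\na u|)^{1+\ep}\,dz
&\le c\biggl(\fint_{Q_{2r}(z_0)}H(z,|\na u|)\,dz\biggr)^{1+\frac{2q\ep}{p(n+2)-2n}}\\
&\quad+c\biggl(\fint_{Q_{2r}(z_0)}(H(z,|F|)+1)^{1+\ep}\,dz\biggr)^{\frac{2q}{p(n+2)-2n}}.
\end{align*}
\end{theorem}

\subsection{Auxiliary lemmas}
The first lemma collects what we need from the structure of the system.

\begin{lemma}\label{lem:flux}
For almost every $z\in\Om_T$ and all $\la>0$,
\begin{gather}
V\cdot\na u\ge\frac\nu2f-cH(z,|F|),\label{coercive}\\
\Bigl(\frac{|\na u|}\la\Bigr)^p+\Bigl(\frac{\la|V|}{H(z,\la)}\Bigr)^{m'}\le c\Bigl(1+\frac f{H(z,\la)}\Bigr).\label{growth}
\end{gather}
In particular, $V\in L^{m'}(\Om_T)$ and $\la|V|\le c(f+H(z,\la))$.
\end{lemma}

\begin{proof}
Let $0<\gamma\le1$. Considering $|F|\le\gamma|\na u|$ and $|F|>\gamma|\na u|$ separately, we find
\[
h(z,|F|)|\na u|\le\gamma^{p-1}H(z,|\na u|)+\gamma^{-1}H(z,|F|).
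\]
A small $\gamma$ gives \eqref{coercive}. Next let $\theta=H(z,\sig)/H(z,\la)$. If $\sig\le\la$, then $\la h(z,\sig)\le H(z,\la)$. If $\sig>\la$, then $(\sig/\la)^p\le\theta\le(\sig/\la)^m$ by \eqref{scaling}, and so
\[
\frac{\la h(z,\sig)}{H(z,\la)}=\frac\la\sig\,\theta\le\theta^{1/m'}.
\]
Taking $\sig=|\na u|$ and $\sig=|F|$ proves \eqref{growth}. The last two claims follow from \eqref{growth}, the first with $\la=1$ and the second because $m'>1$.
\end{proof}

Given a ball $B\subset\RR^n$ and $\eta\in C_0^\infty(B)$, $\eta\not\equiv0$, we define the weighted mean
\[
v_\eta(t)=\int_B\eta^2v(x,t)\,dx\Big/\int_B\eta^2\,dx .
\]
The next lemma is a form of the usual parabolic embedding, compare \cite[Chapter~I]{DiB}. It does not involve the system.

\begin{lemma}\label{lem:sobolev}
Let $I$ be a bounded interval, $v\in L^\infty(I;L^2(B,\RR^N))\cap L^s(I;W^{1,s}(B,\RR^N))$ and $w=\eta(v-v_\eta)$. Then, with $c=c(n,N,s,B,\eta)$,
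\begin{gather}
\|w(t)\|_{L^2(B)}\le c\|\na v(t)\|_{L^s(B)}\qquad\text{for almost every }t\in I,\label{slice}\\
\|w\|_{L^m(B\times I)}\le c\|\na v\|_{L^s(B\times I)}^{\frac n{n+2}}\esssup_{t\in I}\|w(t)\|_{L^2(B)}^{\frac2{n+2}}.\label{embedding}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar v(t)$ be the ordinary mean of $v(t)$ over $B$. The Sobolev--Poincar\'e inequality states that $\|v(t)-\bar v(t)\|_{L^{s^*}(B)}\le c\|\na v(t)\|_{L^s(B)}$. Moreover, $|v_\eta(t)-\bar v(t)|\le c\|v(t)-\bar v(t)\|_{L^1(B)}$. Hence $\|w(t)\|_{L^{s^*}(B)}\le c\|\na v(t)\|_{L^s(B)}$, and \eqref{slice} follows from $s^*\ge2$. Since $m=s+\frac{2s}n$, H\"older's inequality gives
\[
\int_B|w(t)|^m\,dx\le\|w(t)\|_{L^{s^*}(B)}^s\|w(t)\|_{L^2(B)}^{2s/n}\le c\|\na v(t)\|_{L^s(B)}^s\|w(t)\|_{L^2(B)}^{2s/n}.
\]
Integration over $I$ yields \eqref{embedding}.
\end{proof}

Applied to $u$, with $\eta=1$ on a smaller ball, the lemma shows that $u\in L^m_{\rm loc}(\Om_T)$. We use this to justify the energy identity.

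\begin{lemma}\label{lem:energy}
Let $B\Subset\Om$, $0<t_1<t_2<T$, $D=B\times(t_1,t_2)$ and $w=\eta(u-u_\eta)$. Then
\begin{equation}\label{energy}
\frac12\|w(t_2)\|_{L^2(B)}^2+\int_D\eta^2V\cdot\na u\,dz
=\frac12\|w(t_1)\|_{L^2(B)}^2-2\int_DV\cdot(w\otimes\na\eta)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Fix a non-negative $\phi\in C_0^\infty(Q_1)$ with integral one, and let a superscript $\rho$ denote convolution with $\rho^{-n-2}\phi(x/\rho,t/\rho^2)$. For small $\rho\le1$ we have $\partial_tu^\rho=\dv V^\rho$ classically near $\overline D$. Multiply this by $\eta^2(u^\rho-(u^\rho)_\eta)$ and integrate over $D$. The multiplier has integral zero on every time slice, so $\partial_tu^\rho$ may be replaced by $\partial_t(u^\rho-(u^\rho)_\eta)$. This gives \eqref{energy} for the pair $u^\rho$, $V^\rho$.

As $\rho\to0$, we have $u^\rho\to u$ in $C([t_1,t_2];L^2(B))$ and in $L^m(D)$, and $V^\rho\to V$ in $L^{m'}(D)$. This takes care of every term except the one containing $V^\rho\cdot\na u^\rho$, and this function converges to $V\cdot\na u$ in measure. We claim that
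\begin{equation}\label{majorant}
|V^\rho(z)||\na u^\rho(z)|\le C\fint_{Q_\rho(z)}f\,d\zeta\qquad\text{for }z\in D,
\end{equation}
with $C$ independent of $\rho$ and $z$. The right-hand side converges in $L^1(D)$, so \eqref{majorant} and Vitali's convergence theorem finish the proof.

Let $\sig=\fint_{Q_\rho(z)}|\na u|\,d\zeta$ and $b=\inf_{Q_\rho(z)}a$. Then $\sig^p\le M\rho^{-n-2}$. Since $q-p\le\frac{\al p}{n+2}$, it follows that $\rho^\al\sig^{q-p}\le C$. By \eqref{holder} and Jensen's inequality,
\[
\sup_{\zeta\in Q_\rho(z)}H(\zeta,\sig)\le\sig^p+(b+C\rho^\al)\sig^q\le C\sig^p+b\sig^q\le C\fint_{Q_\rho(z)}f\,d\zeta .
\]
Lemma~\ref{lem:flux} gives $\sig|V(\zeta)|\le c(f(\zeta)+H(\zeta,\sig))$. Averaging this over $Q_\rho(z)$ proves \eqref{majorant}.
\end{proof}

\section{Reverse H\"older inequality}\label{sec:rh}
In this section we work on one intrinsic cylinder. Let $\la\ge1$ and $Q_{6\rho}(z_0)\subset\Om_T$, write $G=G^\la_\rho(z_0)$ and $\La=H(z_0,\la)$, and assume that
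\begin{equation}\label{intrinsic}
\fint_Gf\,dz=\La\qquad\text{and}\qquad\fint_{2G}f\,dz\le\La .
\end{equation}
The first condition bounds the radius in terms of $\la$, as in the decay estimate of \cite{KS}. This makes $H(\cdot,\la)$ nearly constant around $G$.

\begin{lemma}\label{lem:compare}
With $K=1+12[a]_\al M^{\frac\al{n+2}}$, we have
\[
K^{-1}\La\le H(z,\la)\le K\La\qquad\text{for every }z\in Q_{6\rho}(z_0).
\]
\end{lemma}

\begin{proof}
By \eqref{volume} and \eqref{intrinsic}, $\la^\mu|Q_\rho|=\int_Gf\,dz$, so that $\la^\mu\rho^{n+2}\le M$. From \eqref{holder}, \eqref{range} and $\la\ge1$ we obtain
\[
|H(z,\la)-\La|\le12[a]_\al\rho^\al\la^q\le12[a]_\al(\la^\mu\rho^{n+2})^{\frac\al{n+2}}\la^p\le(K-1)\la^p .
\]
Both $H(z,\la)$ and $\La$ are at least $\la^p$, and the claim follows.
\end{proof}

\begin{remark}
This is the only place where the exact upper bound for $q$ in \eqref{range} is needed. Elsewhere $q\le p+\frac{\al p}{n+2}$ is enough.
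\end{remark}

Combining Lemma~\ref{lem:compare} with \eqref{growth} and \eqref{intrinsic}, we get
\begin{equation}\label{bounds}
\fint_{2G}\Bigl(\Bigl(\frac{|\na u|}\la\Bigr)^p+\Bigl(\frac{\la|V|}\La\Bigr)^{m'}\Bigr)dz\le c .
\end{equation}
The following lemma is the main step of the proof. Recall that $s<p$.

\begin{lemma}\label{lem:rh}
There is $c=c(\data)$ such that
\[
\La=\fint_Gf\,dz\le c\La\fint_{2G}\Bigl(\frac{|\na u|}\la\Bigr)^sdz+c\fint_{2G}H(z,|F|)\,dz .
\]
\end{lemma}

\begin{proof}
Let $R=\la^{\frac{p-2}2}\rho$. The map $\Theta(x,t)=(x_0+Rx,\,t_0+\la^2R^2t/\La)$ takes $Q_1$ onto $G$ and $Q_2$ onto $2G$. On $Q_2$ define
\[
v=\frac{u\circ\Theta}{\la R},\qquad\tilde V=\frac{\la V\circ\Theta}\La,\qquad\tilde f=\frac{f\circ\Theta}\La,\qquad e=\frac{H(\cdot,|F|)\circ\Theta}\La .
\]
Then $\na v=(\na u)\circ\Theta/\la$ and $v_t=\dv\tilde V$. By a change of variables, \eqref{energy} holds for the pair $v$, $\tilde V$. By \eqref{coercive}, \eqref{intrinsic} and \eqref{bounds},
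\begin{equation}\label{normalized}
\tilde V\cdot\na v\ge\frac\nu2\tilde f-ce,\qquad\fint_{Q_1}\tilde f\,dz=1,\qquad\|\tilde V\|_{L^{m'}(Q_2)}\le c .
\end{equation}
With $X=\|\na v\|_{L^s(Q_2)}$ and $Y=\int_{Q_2}e\,dz$, we have to show that $1\le c(X^s+Y)$.

Fix $\eta\in C_0^\infty(B_2)$, depending only on $n$, with $0\le\eta\le1$ and $\eta=1$ in $B_1$. Let $w=\eta(v-v_\eta)$. The times $t\in(-2,-1)$ with $\|\na v(t)\|_{L^s(B_2)}\le X$ form a set of positive measure. By \eqref{slice} there is therefore $t_1\in(-2,-1)$ with
\[
\|w(t_1)\|_{L^2(B_2)}\le cX .
\]
Let $S$ be the maximum of $\|w(t)\|_{L^2(B_2)}^2$ over $[t_1,1]$, which is finite. For every $t_2\in(t_1,1]$, \eqref{energy}, \eqref{normalized} and H\"older's inequality give
\[
\|w(t_2)\|_{L^2(B_2)}^2+\nu\int_{t_1}^{t_2}\int_{B_2}\eta^2\tilde f\,dx\,dt\le c\bigl(X^2+Y+\|w\|_{L^m(B_2\times(t_1,1))}\bigr).
\]
The supremum of the first term is $S$, and for $t_2=1$ the second term is at least $\nu|Q_1|$. By \eqref{embedding} and Young's inequality,
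\[
S+1\le c\bigl(X^2+Y+X^{\frac n{n+2}}S^{\frac1{n+2}}\bigr)\le S+c\bigl(X^2+Y+X^{\frac n{n+1}}\bigr).
\]
We cancel $S$. It follows that $X$ or $Y$ is bounded from below by a positive constant depending only on $\data$. Hence $1\le c(X^s+Y)$.
\end{proof}

We shall use the lemma in the following form, in which only large values of $|\na u|$ and $|F|$ appear on the right.

\begin{lemma}\label{lem:level}
There are $\delta=\delta(\data)\in(0,1)$ and $c=c(\data)$ such that
\[
\La|G|\le c\int_{2G}g_\la\,dz,\quad\text{where}\quad
g_\la=H(z,\la)\chi_{\{|\na u|>\delta\la\}}+H(z,|F|)\chi_{\{|F|>\delta\la\}} .
\]
\end{lemma}

\begin{proof}
Let $\sig=|\na u|/\la$ and $0<\delta<1$. The three ranges $\sig\le\delta$, $\delta<\sig\le\delta^{-1}$ and $\sig>\delta^{-1}$ give
\[
\sig^s\le\delta^s+\delta^{-s}\chi_{\{\sig>\delta\}}+\delta^{p-s}\sig^p .
\]
In $2G$ we have $\La\le KH(z,\la)$, and $H(z,|F|)\le\delta^pK\La$ wherever $|F|\le\delta\la$. Therefore Lemma~\ref{lem:rh} and \eqref{bounds} imply
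\[
\La\le c(\delta^s+\delta^{p-s}+\delta^p)\La+c\delta^{-s}\fint_{2G}g_\la\,dz .
\]
Choose $\delta$ so that the first term on the right is at most $\La/2$.
\end{proof}

\section{Proof of the main result}
We first construct cylinders satisfying \eqref{intrinsic}. A covering argument then turns Lemma~\ref{lem:level} into a weighted estimate for the level sets of $|\na u|$, and integration over the levels gives Theorem~\ref{main}.

Fix $Q=Q_{2r}(z_0)\subset\Om_T$ and $0<\ep<\frac\mu{q(n+2)}$. In particular, $\ep<1$. No constant in this section depends on $\ep$.

\subsection{Stopping time argument}
Let
\[
\la_0^\mu=1+\fint_Qf\,dz,\qquad\omega(z)=1-\frac{\dist(z,z_0)}{2r},\qquad\ell(z)=\Bigl(\frac{12}{\omega(z)}\Bigr)^{\frac{n+2}\mu}\la_0 .
\]
The function $\omega$ is positive exactly on $Q$, and $\ell$ is considered only there. Let $f_0$ be equal to $f$ in $Q$ and to zero elsewhere. By the Lebesgue differentiation theorem for the parabolic metric \cite[Chapter~1]{He}, almost every $\zeta$ is a Lebesgue point of $f_0$, meaning that $\fint_{Q_\rho(\zeta)}|f_0-f_0(\zeta)|\,dz\to0$ as $\rho\to0$. For $\la>0$, let $E_\la$ be the set of Lebesgue points $\zeta\in Q$ with
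\[
\ell(\zeta)<\la<|\na u(\zeta)| .
\]
This set is empty unless $\la>1$.

Let $\zeta\in E_\la$. The average of $f_0$ over $G^\la_\rho(\zeta)$ is continuous in $\rho$ and tends to zero as $\rho\to\infty$. As $\rho\to0$ it tends to $f(\zeta)>H(\zeta,\la)$, because by \eqref{volume} the cylinder $G^\la_\rho(\zeta)$ occupies a fixed proportion of $Q_\rho(\zeta)$. Hence there is a largest radius $\rho_\zeta$ at which the average equals $H(\zeta,\la)$. The cylinder $G_\zeta=G^\la_{\rho_\zeta}(\zeta)$ satisfies
\begin{equation}\label{stop}
\fint_{G_\zeta}f_0\,dz=H(\zeta,\la)\qquad\text{and}\qquad\fint_{\tau G_\zeta}f_0\,dz\le H(\zeta,\la)\quad\text{for all }\tau\ge1 .
\end{equation}
By \eqref{volume}, $\la^\mu|Q_{\rho_\zeta}|=\int_{G_\zeta}f_0\,dz\le\la_0^\mu|Q|$. Since $\la>\ell(\zeta)$, this gives
\[
\rho_\zeta\le2r\Bigl(\frac{\la_0}\la\Bigr)^{\frac\mu{n+2}}<\frac{r\,\omega(\zeta)}6 .
\]
Thus $|\omega-\omega(\zeta)|\le\omega(\zeta)/2$ in $Q_{6\rho_\zeta}(\zeta)$, and in particular $Q_{6\rho_\zeta}(\zeta)\subset Q$. Consequently the results of Section~\ref{sec:rh} apply to $G_\zeta$. By Lemma~\ref{lem:compare}, the weight
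\[
W_\la(z)=\omega(z)H(z,\la)^\ep
\]
satisfies
\begin{equation}\label{weight}
(2K)^{-1}W_\la(\zeta)\le W_\la(z)\le2KW_\la(\zeta)\qquad\text{for }z\in Q_{6\rho_\zeta}(\zeta).
\end{equation}

\subsection{Vitali type covering argument}
For $i=1,2,\dots$ in turn, choose a maximal disjoint family among the cylinders $2G_\zeta$ with $2^{-i}r<\rho_\zeta\le2^{1-i}r$ that meet none of the cylinders chosen earlier. We obtain at most countably many pairwise disjoint cylinders $2G_j$, with centers $\zeta_j=(x_j,t_j)$ and radii $2\rho_j$. By maximality, for every $\zeta=(x,t)\in E_\la$ there is $j$ such that $2G_\zeta$ meets $2G_j$ and $\rho_\zeta\le2\rho_j$.

For such $\zeta$ and $j$, the inclusion in \eqref{volume} gives $\zeta\in Q_{6\rho_j}(\zeta_j)$. Hence $H(\zeta_j,\la)\le KH(\zeta,\la)$ by Lemma~\ref{lem:compare}, and
\[
|x-x_j|<6\la^{\frac{p-2}2}\rho_j,\qquad
|t-t_j|<\frac{4\la^p\rho_\zeta^2}{H(\zeta,\la)}+\frac{4\la^p\rho_j^2}{H(\zeta_j,\la)}\le\frac{20K\la^p\rho_j^2}{H(\zeta_j,\la)} .
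\]
So the sets $6KG_j\cap Q_{6\rho_j}(\zeta_j)$ cover $E_\la$. Using \eqref{weight}, \eqref{stop}, Lemma~\ref{lem:level} and then \eqref{weight} again, we find
\begin{align*}
\int_{E_\la}fW_\la\,dz&\le c\sum_jW_\la(\zeta_j)\int_{6KG_j}f_0\,dz\le c\sum_jW_\la(\zeta_j)H(\zeta_j,\la)|G_j|\\
&\le c\sum_j\int_{2G_j}g_\la W_\la\,dz\le c\int_Qg_\la W_\la\,dz .
\end{align*}
By the definition of $E_\la$, it follows that for every $\la>0$
\begin{equation}\label{levelset}
\begin{split}
\int_{Q\cap\{\la<|\na u|\}}H(z,|\na u|)W_\la\,dz
&\le\int_{Q\cap\{\la\le\ell\}}H(z,|\na u|)W_\la\,dz\\
&\quad+c\int_Qg_\la W_\la\,dz .
\end{split}
\end{equation}

\subsection{Final proof of the gradient estimate}
For $k\in\mathbb N$, let $U_k=\min\{|\na u|,k\}$ and
\[
I_k=\int_Q\omega\,H(z,|\na u|)H(z,U_k)^\ep\,dz .
\]
This is finite, since $a$ is bounded. We integrate \eqref{levelset} over $0<\la<k$ with respect to $d\la/\la$ and apply Fubini's theorem. The inner integrals are estimated by
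\[
\frac{H(z,\sig)^\gamma}{q\gamma}\le\int_0^\sig H(z,\la)^\gamma\,\frac{d\la}\la\le\frac{H(z,\sig)^\gamma}{p\gamma},\qquad\gamma>0,
\]
which follows from \eqref{scaling}. We use this with $\gamma=\ep$, except in the gradient part of $g_\la$. There $\gamma=1+\ep$ and $\la<U_k/\delta$. The result is
\begin{align*}
\frac{I_k}{q\ep}&\le\frac1{p\ep}\int_Q\omega\,H(z,|\na u|)H(z,\ell)^\ep\,dz+c\int_Q\omega\,H(z,U_k/\delta)^{1+\ep}\,dz\\
&\quad+\frac c\ep\int_Q\omega\,H(z,|F|)H(z,|F|/\delta)^\ep\,dz .
\end{align*}
By \eqref{scaling}, the second integral on the right is at most $\delta^{-2q}I_k$, and the third is at most $\delta^{-q}\int_QH(z,|F|)^{1+\ep}\,dz$. In the first, the restriction on $\ep$ gives
\[
\omega\,H(z,\ell)^\ep\le\omega\Bigl(\frac{12}\omega\Bigr)^{\frac{q(n+2)\ep}\mu}H(z,\la_0)^\ep\le12H(z,\la_0)^\ep .
\]
Hence, for some $c_*=c_*(\data)$,
\[
I_k\le c_*\ep I_k+c\int_Q\bigl(H(z,|\na u|)H(z,\la_0)^\ep+H(z,|F|)^{1+\ep}\bigr)\,dz .
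\]
Let $\ep_0=\min\bigl\{\frac1{2c_*},\frac\mu{q(n+2)}\bigr\}$ and $\ep<\ep_0$. We absorb $c_*\ep I_k$ and let $k\to\infty$. Since $\omega\ge\frac12$ in $Q_r(z_0)$, we obtain
\begin{equation}\label{final}
\fint_{Q_r(z_0)}H(z,|\na u|)^{1+\ep}\,dz\le c(1+\|a\|_{L^\infty(\Om_T)})\la_0^{q\ep}A_1+cA_2,
\end{equation}
where
\[
A_1=\fint_QH(z,|\na u|)\,dz,\qquad A_2=\fint_Q(H(z,|F|)+1)^{1+\ep}\,dz\ge1 .
\]
By H\"older's inequality, $A_1\le\la_0^\mu\le A_1+A_2^{1/(1+\ep)}$. As $q\ge\mu$, we have $1+\frac{q\ep}\mu\le(1+\ep)\frac q\mu$, and therefore
\[
\la_0^{q\ep}A_1+A_2\le\bigl(A_1+A_2^{\frac1{1+\ep}}\bigr)^{1+\frac{q\ep}\mu}+A_2\le cA_1^{1+\frac{q\ep}\mu}+cA_2^{\frac q\mu}.
\]
Since $\frac q\mu=\frac{2q}{p(n+2)-2n}$, inserting this into \eqref{final} proves Theorem~\ref{main}.\qed

\end{document}
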